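\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newenvironment{context}[1]{\par\medskip\noindent{\bf #1.}}{\par\medskip}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddual}[1]{#1^{\#\#}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\id}{\operatorname{id}}
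\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title[Coordinates and Semicrossed Products]{Coordinate Categories and
Algebraic Isomorphisms of Semicrossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable monoid act on a compact metrizable space by continuous maps,
which need not be injective or open. We show that the reduced semicrossed
products of two topologically free actions are isomorphic as algebras exactly
when the actions are locally orbit equivalent, and that they are then
completely isometrically isomorphic. For connected spaces, the algebra
therefore determines the monoid up to isomorphism and the action up to
conjugacy. The monoid may be the positive cone of any left-ordered group, any
submonoid without nontrivial units of a group with the approximation property,
or any cancellative monoid with an additive length function. For monoids
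generated by irreducible elements, local orbit equivalence is recovered with
no freeness assumption. We also show that an algebra isomorphism between
regular triangular Dirichlet subalgebras of separable nuclear Cartan pairs
forces the Cartan pairs to be isomorphic. The main tool is a notion of leading
term which is defined without minimal elements and varies continuously through
points with isotropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the problem of recovering a dynamical system from the
purely algebraic structure of an associated nonselfadjoint operator algebra.
For a single transformation the problem goes back to Arveson~\cite{Arv} and
Arveson and Josephson~\cite{AJ}. After work of Peters~\cite{Pet}, Hadwin and
Hoover~\cite{HH}, and Power~\cite{PowA}, it was settled by Davidson and
Katsoulis~\cite{DK1}: the semicrossed product determines the map up to
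conjugacy. For finitely generated free monoids, they showed that the algebra
determines the action up to piecewise conjugacy~\cite{DK2}. See \cite{DR,KR}
for further results of this kind, \cite{KMWY} for recent work on isometric
isomorphisms, and \cite{DFK} for semicrossed products by other semigroups.

The usual way to detect the dynamics is through representations by $2\times2$
triangular matrices, or through first Fourier coefficients. These devices
depend on the irreducible elements of the monoid, and many monoids have none.
An irrational half-plane in $\bbZ^2$ is the simplest example.

Donsig and Pitts~\cite{DP} found an approach that needs no irreducible
elements. For triangular subalgebras of $C^*$-diagonals, they showed that a
bounded isomorphism induces a multiplicative bijection of coordinates
\cite[Theorem~7.7]{DP}. They proved that it is continuous when the algebras
are spanned by algebra-preserving normalizers, extending~\cite{DHK}, and left
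the general case open. In dynamical terms, their setting is that of free
actions by partial homeomorphisms. There a coordinate is determined, up to a
scalar, by its range and source, and this is how their bijection is defined.
At a fixed point of a semigroup action, infinitely many coordinates share one
range and source, so even the definition of the bijection is a problem.

We solve this problem, together with the problem of continuity, for
topologically free systems. Our main result on dynamics is
Theorem~\ref{classify}. It states that \emph{the reduced semicrossed products
of topologically free actions of admissible monoids are algebraically
isomorphic if and only if the actions are locally orbit equivalent, and that
the algebras are then completely isometrically isomorphic.} The admissible
monoids (Definition~\ref{admissible}) include the positive cones of all
countable left-ordered groups, and all submonoids without nontrivial units of
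countable amenable, free, or hyperbolic groups. The two monoids are not assumed
to be the same, and the maps are arbitrary continuous maps. If the spaces are
connected, the monoids are isomorphic and the actions are conjugate.

The same argument applies to subalgebras of Cartan pairs, where the extension
property used throughout~\cite{DP} is unavailable. Isometric isomorphisms in
this setting were studied by Pitts~\cite{Pit}. Corollary~\ref{dirichlet} shows
that the algebraic isomorphism class of a regular triangular Dirichlet
subalgebra of a separable nuclear Cartan pair determines the pair, along with
the position of the subalgebra in it.

Here is the plan of the paper. Section~\ref{S:cat} introduces coordinate
categories, which cover both settings. In Section~\ref{S:char} we recover the
underlying space. Isotropy produces characters other than point evaluations,
and an isomorphism may mix the two kinds. We show that bounded images of
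abelian $C^*$-algebras cannot tell apart characters lying over the same point.

Section~\ref{S:lead} contains the main idea. We define the leading term of an
element by means of two vectors, one supported above a given arrow and the
other below it. The definition is modeled on the pivots in the Bruhat
decomposition of a matrix. Leading terms are unique, and under a norm bound
they exist at limit points and vary continuously (Theorem~\ref{cont}). In
Section~\ref{S:inv} we adapt the construction of~\cite{DP} to the free points,
recognize its values as leading terms, and so extend it to an isomorphism of
the whole coordinate category (Theorem~\ref{main}). Sections~\ref{S:semi}
and~\ref{S:cartan} establish automatic continuity and draw the conclusions.
The first of them also contains Theorem~\ref{atoms}, which recovers the local
dynamics of an arbitrary action when the monoids are generated by irreducible
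elements.

Our results do not cover every case. We do not treat actions that fail to be
topologically free when the monoid is not generated by irreducible elements,
nor subalgebras of Cartan pairs whose support is not closed. We also do not
know whether admissibility is necessary.

\section{Coordinate Categories}\label{S:cat}

All algebras are complex and unital, and algebra isomorphisms are complex
linear. We identify the objects of a category with its units, and write $r$
and $s$ for the range and source maps. The product $tu$ is defined when
$s(t)=r(u)$.

\begin{defn}\label{cat}
A \emph{coordinate category} is a second countable, locally compact Hausdorff
topological category $\Lambda$, with unit space $X$, such that
\begin{enumerate}
\item $X$ is compact and open, and $s$ is a local homeomorphism;
\item $tu\in X$ only if $t,u\in X$;
\item if $(t_nu_n)$ converges, and one of the sequences $(t_n)$, $(u_n)$
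converges, then so does the other.
\end{enumerate}
\end{defn}

Applying (3) to alternating sequences shows that $\Lambda$ is left and right
cancellative. For $y\in X$, put $\Lambda_y=s^{-1}(y)$, a countable set. Write
$u\le t$ if $t=wu$ for some $w$. By cancellation and (2), this is a partial
order on $\Lambda_y$, with least element $y$.

A \emph{twist} over $\Lambda$ is a Hermitian line bundle $L$ with a continuous
associative multiplication $L_t\times L_u\to L_{tu}$ which is bilinear and
satisfies $|\lambda\mu|=|\lambda||\mu|$. We require that $L|_X=X\times\bbC$,
acting by scalar multiplication. The compactly supported continuous sections
form an algebra $C_c(L)$ under
\[ (ab)(w)=\sum_{tu=w}a(t)b(u), \]
and $\D=C(X)$ is a subalgebra. Let $\Hs_y$ be the Hilbert space direct sum of
the lines $L_u$, $u\in\Lambda_y$, and let $1_y\in L_y$ be the unit.

\begin{defn}
A \emph{coordinatized algebra} over $(\Lambda,L)$ is a norm-closed operator
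algebra $\A$, containing $C_c(L)$ as a dense subalgebra, such that
\begin{enumerate}
\item for each $y\in X$, left convolution on $\Hs_y$ extends to a contractive
representation $\pi_y$ of $\A$;
\item $\Lambda$ is covered by \emph{slices}, and $X$ is a slice. Here a slice
is an open set $U$ on which $s$ is injective, such that
$\norm{v}=\sup_t|v(t)|$ for all $v\in C_c(L)$ supported in $U$.
\end{enumerate}
An element of $C_c(L)$ supported in a slice is a \emph{monomial}.
\end{defn}

By partitions of unity, the monomials span $C_c(L)$.

\begin{example}\label{exsemi}
Let $P$ be a countable cancellative monoid whose only invertible element is
the identity $e$, acting on a compact metrizable space $X$ by continuous maps.
Then $P\times X$ is a coordinate category, with
\[ s(g,x)=x,\qquad r(g,x)=gx,\qquad (g,kx)(k,x)=(gk,x). \]
Use the trivial twist, and let $v_g$ be the indicator function of
$\{g\}\times X$. Then $v_gv_k=v_{gk}$ and $fv_g=v_g(f\circ g)$ for $f\in\D$.
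On $\Hs_y=\ell^2(P)$ we have $\pi_y(v_gf)\delta_k=f(ky)\delta_{gk}$.

By a \emph{semicrossed product} we mean any coordinatized algebra over
$P\times X$, with the trivial twist, in which the $v_g$ are contractions. The
\emph{reduced semicrossed product} $C(X)\rtimes_r P$ is the completion in the
norm $\sup_y\norm{\pi_y(\cdot)}$.
\end{example}

\begin{example}\label{excartan}
Let $(\C,\D)$ be a separable unital Cartan pair. By Renault's
theorem~\cite{Ren}, $\C$ is the reduced $C^*$-algebra of a Fell line bundle $L$
over a second countable Hausdorff \'etale groupoid $G$. The units with trivial
isotropy are dense, and the normalizers of $\D$ are the elements whose open
supports are bisections.

Let $\A\subseteq\C$ be a closed subalgebra which is \emph{triangular}, meaning
$\A\cap\A^*=\D$, and \emph{regular}, meaning that it is the closed span of the
normalizers it contains. Its \emph{support} $\Lambda$ is the union of the open
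supports of these normalizers. Multiplying them by elements of $\D$ shows that
$\A$ is the closure of $C_c(L|_\Lambda)$. Thus $\Lambda$ is an open subcategory
of $G$ with $\Lambda\cap\Lambda^{-1}=X$. If $\Lambda$ is closed in $G$, it is a
coordinate category, and $\A$ is coordinatized: open bisections are slices,
and $\Hs_y$ is an invariant subspace of a regular representation of $\C$.

The support is closed whenever $\A$ is \emph{Dirichlet}, that is, $\A+\A^*$ is
dense in $\C$. Indeed, $G\setminus\Lambda$ is then the open set
$\Lambda^{-1}\setminus X$.
\end{example}

Let $\A$ be coordinatized. Its bidual $\ddual\A$ is an operator algebra with
separately weak-$*$ continuous multiplication. We use the same symbol for a
bounded map and its weak-$*$ continuous extension. For $c\in\ddual\A$ and
$t\in\Lambda_y$, define the \emph{coefficient} $c(t)=(\pi_y(c)1_y)(t)\in L_t$.
If $c\in\A$, this is a continuous section of $L$. By density,
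\begin{equation}\label{matrix}
\pi_y(c)\mu=\sum_{s(t)=r(u)}c(t)\mu\qquad(u\in\Lambda_y,\ \mu\in L_u).
\end{equation}
So $\pi_y(c)\mu$ is supported on $\{t:t\ge u\}$, and $\pi_y(c)^*\mu$ is
supported on $\{t:t\le u\}$. For $x\in X$, the functional $\eps_x(c)=c(x)$ is a
character, and restriction to $X$ is a contractive homomorphism $E:\A\to\D$.

Let $p_x\in\ddual\D$ be the minimal projection at $x$. It is the weak-$*$ limit
of the decreasing net of those $f\in\D$ with $0\le f\le1$ and $f(x)=1$. Note
that $\pi_y(p_x)$ is the projection onto the sum of the $L_u$ with $r(u)=x$.

\begin{lemma}\label{bracket}
For each $t\in\Lambda$ there is a linear isometry $\lambda\mapsto[\lambda]$
from $L_t$ into $p_{r(t)}\ddual\A p_{s(t)}$, with the following properties.
\begin{enumerate}
\item If $a\in C_c(L)$, then $ap_y=\sum_{t\in\Lambda_y}[a(t)]$.
\item $[\lambda][\mu]=[\lambda\mu]$ whenever $\lambda\mu$ is defined.
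\item Let $c\in\ddual\A$. If there is no arrow from $y$ to $x$, then
$p_xcp_y=0$. If there is exactly one, say $t$, then $p_xcp_y=[c(t)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a monomial $v$ vanishes on $\Lambda_y$, then
$\inf\{\norm{vf}:f\in\D,\ f(y)=1\}=0$, so $vp_y=0$. By partitions of unity,
$ap_y$ depends only on $a|_{\Lambda_y}$, for any $a\in C_c(L)$.

For $t\in\Lambda_y$ and $\lambda\in L_t$, we may therefore put
$[\lambda]=vp_y$, where $v$ is supported in a slice containing $t$ and
$v(t)=\lambda$. Then (1) holds. The map is contractive, since we can take
$\norm v=|\lambda|$, and it is isometric, since $[\lambda](t)=\lambda$.
Applying (1) to $av$ gives
\[ a[\lambda]=\sum_{s(w)=r(t)}[a(w)\lambda]\qquad(a\in C_c(L)). \]
Taking $a\in\D$ and passing to the limit shows that
$p_{r(t)}[\lambda]=[\lambda]$. Taking $a$ to be a monomial then gives (2).
Finally, (3) follows from (1) and weak-$*$ continuity.
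\end{proof}

\begin{defn}
A point $y\in X$ is \emph{free} if $r$ is injective on $\Lambda_y$. We call
$\Lambda$ \emph{topologically free} if the free points are dense. In
Example~\ref{exsemi} we apply the same term to the action.
\end{defn}

\begin{lemma}\label{free}
The free points form a $G_\delta$ set. If $s(t)$ is free, so is $r(t)$.
\end{lemma}

\begin{proof}
The pairs $(t,t')$ with $t\ne t'$, $s(t)=s(t')$ and $r(t)=r(t')$ form a locally
closed, hence $\sigma$-compact, subset of $\Lambda\times\Lambda$. Its image
under $(t,t')\mapsto s(t)$ is the set of points which are not free. If $s(t)$
is free and $u,u'\in\Lambda_{r(t)}$ have the same range, then $ut=u't$, and so
$u=u'$.
\end{proof}

\section{Characters and the Diagonal}\label{S:char}

A character $\chi$ of $\A$ restricts to evaluation at a point $x$ on $\D$. We
say that $\chi$ \emph{lies over} $x$.

\begin{defn}
A coordinatized algebra $\A$ is \emph{tame} if
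$\chi\circ\rho=\eps_x\circ\rho$ whenever $\chi$ is a character lying over $x$
and $\rho$ is a bounded unital homomorphism from an abelian $C^*$-algebra
into $\A$.
\end{defn}

\begin{proposition}\label{spaces}
Let $\theta:\A_1\to\A_2$ be a bounded isomorphism of tame coordinatized
algebras. There is a homeomorphism $h:X_1\to X_2$ such that
$E_2(\theta(f))=f\circ h^{-1}$ for $f\in\D_1$ and $E_1(\theta^{-1}(f))=f\circ h$
for $f\in\D_2$.
\end{proposition}

\begin{proof}
The unital homomorphisms $E_1\theta^{-1}|_{\D_2}$ and $E_2\theta|_{\D_1}$ are
given by composition with continuous maps $h:X_1\to X_2$ and $h':X_2\to X_1$.
For $x\in X_1$, the character $\eps_x\circ\theta^{-1}$ lies over $h(x)$. Taking
$\rho=\theta|_{\D_1}$, we obtain $f(x)=\eps_{h(x)}(\theta(f))=f(h'(h(x)))$ for
all $f\in\D_1$. Thus $h'h=\id$, and by symmetry $hh'=\id$.
\end{proof}

The rest of this section gives conditions for tameness. The first uses
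analytic discs of characters, as in~\cite{DK1}.

\begin{proposition}\label{graded}
Let $\ell:\Lambda\to[0,\infty)$ be continuous, with $\ell(tu)=\ell(t)+\ell(u)$
and $\ell^{-1}(0)=X$. If pointwise multiplication by $e^{iz\ell}$ is isometric
on $C_c(L)\subseteq\A$ for all real $z$, then $\A$ is tame.
\end{proposition}

\begin{proof}
Let $\chi$ lie over $x$, and put $\chi_z(a)=\chi(e^{iz\ell}a)$ for
$a\in C_c(L)$. Each $\chi_z$ is multiplicative. Writing $a$ as a sum of
monomials, we see that $z\mapsto\chi_z(a)$ is entire, is bounded on the upper
half-plane, and tends to $\eps_x(a)$ as $\operatorname{Im}z\to\infty$. By the
Phragm\'en--Lindel\"of principle, $|\chi_z(a)|\le\norm a$ when
$\operatorname{Im}z\ge0$. Hence these $\chi_z$ extend to characters of $\A$.
For each $c\in\A$, the function $\chi_z(c)$ is continuous on the closed
half-plane, is analytic in its interior, and tends to $\eps_x(c)$. If
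$c=\rho(f)$ with $f$ selfadjoint, this function is real-valued, and so it is
constant.
\end{proof}

For a discrete group $\Gamma$, write $u_g$ for the canonical unitaries of
$C_r^*(\Gamma)$ and $\tau$ for the canonical trace.

\begin{lemma}\label{trace}
Suppose that for each $x$ and each character $\chi$ over $x$, there are a group
$\Gamma$ and a bounded unital homomorphism $\Phi:\A\to C_r^*(\Gamma)$ with
$\tau\circ\Phi=\eps_x$ and $\ker\Phi\subseteq\ker\chi$. Then $\A$ is tame.
\end{lemma}

\begin{proof}
Given $\rho$, average $\Phi\rho(w)^*\Phi\rho(w)$ over the unitaries $w$ in its
domain, using an invariant mean. The square root $b$ of the result is
invertible in the group von Neumann algebra, and
$\sigma=b\,\Phi\rho(\cdot)\,b^{-1}$ is a $*$-homomorphism. Now
$\tau\sigma=\eps_x\rho$ is multiplicative. If $\eps_x\rho(f)=0$, then
$\tau(\sigma(f)^*\sigma(f))=0$, so $\Phi\rho(f)=0$, and hence $\chi\rho(f)=0$.
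The two characters therefore agree.
\end{proof}

We recall the approximation property of Haagerup and Kraus~\cite{HK}. Let
$M_0A(\Gamma)$ be the Banach space of completely bounded multipliers of
$C_r^*(\Gamma)$, and let $Q(\Gamma)$ be the closed span of the point
evaluations in its dual. Then $\Gamma$ has the \emph{approximation property}
if the constant function $1$ is a $\sigma(M_0A(\Gamma),Q(\Gamma))$-limit of
finitely supported functions. Amenable groups, free groups and hyperbolic
groups have this property, and it is preserved by extensions.

\begin{defn}\label{admissible}
A countable cancellative monoid $P$ with no invertible element other than $e$
is \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item[(a)] there is a homomorphism $\ell:P\to([0,\infty),+)$ vanishing only
at $e$;
\item[(b)] $P$ is a submonoid of a group $\Gamma$ with the approximation
property;
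\item[(c)] $P$ is a submonoid of a group $\Gamma$ with $P\cup P^{-1}=\Gamma$.
\end{enumerate}
\end{defn}

\begin{proposition}\label{semitame}
For every action of an admissible monoid, $C(X)\rtimes_rP$ is tame.
\end{proposition}

\begin{proof}
In case (a), multiplication by $e^{iz\ell}$ is implemented by diagonal
unitaries on $\ell^2(P)$ for real $z$, so Proposition~\ref{graded} applies. In
the other cases we use Lemma~\ref{trace}. Let $\chi$ lie over $x$.

Assume (b). The unitary
$\delta_k\otimes\delta_g\mapsto\delta_k\otimes\delta_{kg}$ on
$\ell^2(P)\otimes\ell^2(\Gamma)$ conjugates $\pi_y(v_gf)\otimes1$ to
$\pi_y(v_gf)\otimes u_g$. So $\Delta(v_gf)=v_gf\otimes u_g$ defines an isometric
homomorphism of $\A$ into $\A\otimes_{\min}C_r^*(\Gamma)$. Put
$\Phi=(\chi\otimes\id)\Delta$. Then $\tau\Phi=\eps_x$.

By applying $m\in M_0A(\Gamma)$ to the second tensor factor, we see that
$v_gf\mapsto m(g)v_gf$ extends to a map $c\mapsto m\cdot c$ on $\A$ of norm at
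most $\norm m$. The functional $\omega_c(m)=\chi(m\cdot c)$ has norm at most
$\norm c$, and it is a finite combination of point evaluations when
$c\in C_c(P\times X)$. Hence $\omega_c\in Q(\Gamma)$ for all $c\in\A$. Its value
at the indicator function of $g$ is the Fourier coefficient of $\Phi(c)$ at
$g$. If $\Phi(c)=0$, then $\omega_c$ annihilates all finitely supported
functions, and so $\chi(c)=\omega_c(1)=0$.

Assume (c), and let $F=\{g\in P:\chi(v_g)\ne0\}$. A product of two elements of
$P$ lies in $F$ exactly when both factors do. Applying $\chi$ to
$fv_g=v_g(f\circ g)$ shows that $F$ fixes $x$. Therefore
\[ \Phi\Bigl(\sum_g v_gf_g\Bigr)=\sum_{g\in F}f_g(x)u_g \]
is multiplicative on finite sums, and $\tau\Phi=\eps_x$.

If $g,k\in F$, then each of $g^{-1}k$ and $kg^{-1}$ lies in $P\cup P^{-1}$, and
hence in $F\cup F^{-1}$. Thus $H=F\cup F^{-1}$ is a group, totally ordered by
the condition $kg^{-1}\in F$. It follows that each finite subset of $H$ has a
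right translate in $F$. So $\Phi(c)$ has the same norm as its restriction to
$\ell^2(F)$. This restriction is a compression of $\pi_x(c)$, whence $\Phi$ is
contractive. Finally, since $\ell^2(P)\subseteq\ell^2(\Gamma)$,
\[ |\chi(c)|=\Bigl|\chi\Bigl(\sum_{g\in F}f_g(x)v_g\Bigr)\Bigr|
\le\Bigl\|\sum_{g\in F}f_g(x)v_g\Bigr\|\le\norm{\Phi(c)} \]
for finite sums $c$. The inequality $|\chi(c)|\le\norm{\Phi(c)}$ extends to $\A$
by continuity.
\end{proof}

\begin{proposition}\label{cartantame}
In Example~\ref{excartan}, suppose that $\Lambda$ is closed and that the
isotropy groups of $G$ are amenable. Then $\A$ is tame.
\end{proposition}

\begin{proof}
Let $\chi$ lie over $x$, and extend it to a state $\varphi$ of $\C$. As
$\varphi(p_x)=1$, we have $\varphi(c)=\varphi(p_xcp_x)$. Let $H$ be the isotropy
group at $x$. The proof of Lemma~\ref{bracket} applies equally to $\C$.
Choosing unit vectors $\lambda_t\in L_t$ for $t\in H$, we get a projective
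unitary representation $w_t=[\lambda_t]$ in $p_x\ddual\C p_x$. The
$C^*$-algebra $\B$ it generates contains $p_x\C p_x$.

The state $c\mapsto c(x)$ annihilates $w_t$ for $t\ne x$, so $\B$ lies between
the full and reduced twisted group $C^*$-algebras of $H$. These coincide by
amenability. Hence $w_t\mapsto w_t\otimes u_t$ extends to a $*$-homomorphism
$\Delta:\B\to\B\otimes_{\min}C_r^*(H)$. For $c\in\A$, put
\[ \Phi(c)=(\varphi\otimes\id)\Delta(p_xcp_x). \]
If $v$ is supported in a bisection which meets $H$ in a point $t$, then
$\Phi(v)=\chi(v)u_t$. If the bisection misses $H$, then $\Phi(v)=0$ and
$\chi(v)=0$. It follows that $\Phi$ is multiplicative, that $\tau\Phi=\eps_x$,
and that $\chi$ is the composition of $\Phi$ with the trivial representation
of $H$. Now apply Lemma~\ref{trace}.
\end{proof}

\section{Leading Terms}\label{S:lead}

\begin{context}{Context for Section~\ref{S:lead}}
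Here $\A$ is any coordinatized algebra over $(\Lambda,L)$. Neither tameness nor
freeness is assumed.
\end{context}

\begin{defn}
Let $b\in\A$, $y\in X$ and $t\in\Lambda_y$. We call $\lambda\in L_t$ a
\emph{leading term} of $b$ at $y$ if there are vectors $\xi,\eta\in\Hs_y$,
called \emph{witnesses}, such that
\begin{enumerate}
\item $\xi(y)=1$, and $\pi_y(b)\xi$ is supported on $\{u:u\ge t\}$ and takes the
value $\lambda$ at $t$;
\item $\eta$ is supported on $\{u:u\le t\}$, and $\pi_y(b)^*\eta=1_y$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{unique}
An element has at most one leading term at a given point, and a leading term
is nonzero.
\end{lemma}

\begin{proof}
Let $\lambda\in L_t$ and $\lambda'\in L_{t'}$ be leading terms, with witnesses
$\xi,\eta$ and $\xi',\eta'$. Then
\[ \ip{\pi_y(b)\xi,\eta'}=\ip{\xi,1_y}=1. \]
The supports of $\pi_y(b)\xi$ and $\eta'$ must meet, so $t\le t'$. By symmetry,
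$t=t'$. The supports then meet only at $t$, and so $\ip{\lambda,\eta'(t)}=1$.
The same argument gives $\ip{\lambda',\eta'(t)}=1$. Since $L_t$ is
one-dimensional, $\lambda=\lambda'\ne0$.
\end{proof}

In the disc algebra, the leading term is the first nonzero term of the Taylor
series. In general, it need not be a term of the Fourier series at all.

\begin{example}
Let $\Gamma=\langle z,w\mid wzw^{-1}=z^{-1}\rangle$, and let $P$ consist of the
elements $z^jw^n$ with $n>0$, or with $n=0$ and $j\ge0$. In any semicrossed
product by $P$, put $a=1+\frac12v_z$ and
\[ b=av_wa^{-1}=\tfrac12v_{zw}+\tfrac34\sum_{j\ge0}(-\tfrac12)^jv_{z^{-j}w}. \]
The support of $b$ has no minimal element, and the coefficient at $w$ is
$3/4$. Nevertheless, $\xi=\pi_y(a)1_y$ and $\eta=\pi_y(a^{-1})^*\delta_w$ show
that the leading term of $b$ at each point $y$ lies over $(w,y)$ and
equals $1$.
\end{example}

To take limits of witnesses, we need a notion of convergence. Let $y_n\to y$ in
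$X$. Since $s$ is a local homeomorphism, each $u\in\Lambda_y$ is the limit of a
sequence $u_n\in\Lambda_{y_n}$, defined and uniquely determined for large $n$.
For a bounded sequence $\xi_n\in\Hs_{y_n}$ and $\xi\in\Hs_y$, write
$\xi_n\rightharpoonup\xi$ if $\xi_n(u_n)\to\xi(u)$ in $L$ for each
$u\in\Lambda_y$.

\begin{lemma}\label{weak}
Let $y_n\to y$, and let $\xi_n\in\Hs_{y_n}$ satisfy $\norm{\xi_n}\le M$.
\begin{enumerate}
\item Along a subsequence, $\xi_n\rightharpoonup\xi$ for some $\xi$ with
$\norm\xi\le M$.
\item If $\xi_n\rightharpoonup\xi$ and $c\in\A$, then
$\pi_{y_n}(c)\xi_n\rightharpoonup\pi_y(c)\xi$ and
$\pi_{y_n}(c)^*\xi_n\rightharpoonup\pi_y(c)^*\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Lambda$ is Hausdorff, the sequences attached to distinct points of
$\Lambda_y$ are eventually distinct. Part (1) follows by a diagonal argument.

For $a\in C_c(L)$ and $x\in X$, let $a_x\in\Hs_x$ be the restriction of $a$ to
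$\Lambda_x$. By considering monomials, we see that $\xi_n\rightharpoonup\xi$
if and only if $\ip{\xi_n,a_{y_n}}\to\ip{\xi,a_y}$ for all $a\in C_c(L)$. It is
enough to prove (2) when $c$ is a monomial, supported in a slice $U$. The
assertion about adjoints holds because $\pi_x(c)a_x=(ca)_x$.

For the other assertion, observe that $\pi_x(c)^*a_x=a'_x$ for all $x$, where
$a'$ is the section given by
\[ \ip{\mu,a'(u)}=\ip{c(t)\mu,a(tu)}\qquad(\mu\in L_u). \]
Here $t$ is the element of $U$ with source $r(u)$, and $a'(u)=0$ if there is
none. This section is continuous. If $a'(w_j)\ne0$ for all $j$, then the
corresponding sequences $t_j$ and $t_jw_j$ lie in the supports of $c$ and $a$.
Both converge along a subsequence, and so does $w_j$, by
Definition~\ref{cat}(3). Thus $a'\in C_c(L)$, and (2) follows.
\end{proof}

In the next result, the arrows $t_n$ are not assumed to remain in a compact
set. That is part of the conclusion.

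\begin{theorem}\label{cont}
Let $b\in\A$ and $y_n\to y$. Suppose that $b$ has a leading term
$\lambda_n\in L_{t_n}$ at each $y_n$, with witnesses of norm at most $M$. Then
$b$ has a leading term $\lambda$ at $y$, with witnesses of norm at most $M$, and
$\lambda_n\to\lambda$ in $L$.
\end{theorem}

\begin{proof}
Let $\xi_n,\eta_n$ be the witnesses, and put $\zeta_n=\pi_{y_n}(b)\xi_n$. Pass to
a subsequence along which $\xi_n\rightharpoonup\xi$ and
$\eta_n\rightharpoonup\eta$. Since $X$ is closed in $\Lambda$, we have
$1_{y_n}\rightharpoonup1_y$. Lemma~\ref{weak} gives
\[ \zeta_n\rightharpoonup\zeta:=\pi_y(b)\xi,\qquad
\pi_y(b)^*\eta=1_y,\qquad \xi(y)=1. \]
Consequently $\ip{\zeta,\eta}=1$, so there is $t\in\Lambda_y$ at which both
$\zeta$ and $\eta$ are nonzero.

Let $t_n'\in\Lambda_{y_n}$ converge to $t$. For large $n$, both $\zeta_n$ and
$\eta_n$ are nonzero at $t_n'$, and so $t_n\le t_n'\le t_n$. Therefore
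$t_n\to t$, and $\lambda_n=\zeta_n(t_n)\to\zeta(t)$.

Suppose $\zeta(u)\ne0$, and let $u_n\in\Lambda_{y_n}$ converge to $u$. For large
$n$ we can write $u_n=w_nt_n$. By Definition~\ref{cat}(3), $(w_n)$ converges,
and so $u\ge t$. In the same way, $\eta(u)\ne0$ implies $u\le t$. Thus
$\lambda=\zeta(t)$ is a leading term of $b$ at $y$, with witnesses $\xi,\eta$.

This argument applies to every subsequence of the original sequence, and by
Lemma~\ref{unique} it always produces the same $\lambda$. Hence the whole
sequence converges.
\end{proof}

\section{Invariance under Bounded Isomorphisms}\label{S:inv}

\begin{context}{Standing Assumptions for Section~\ref{S:inv}}
For $i=1,2$, $\A_i$ is a tame coordinatized algebra over $(\Lambda_i,L_i)$, and
$\Lambda_i$ is topologically free. We fix a bounded isomorphism
$\theta:\A_1\to\A_2$, and put $K=\max\{\norm\theta,\|\theta^{-1}\|\}$.
\end{context}

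We identify the two unit spaces with a single space $X$ by
Proposition~\ref{spaces}. Put
\[ e_x=\theta(p_x)\in\ddual{\A_2},\qquad q_x=\theta^{-1}(p_x)\in\ddual{\A_1}. \]
These idempotents have norm at most $K$. By Proposition~\ref{spaces} and
weak-$*$ continuity, $\eps_x(e_x)=1=\eps_x(q_x)$. Let $Y$ be the set of points
which are free for both categories. By Lemma~\ref{free} and Baire's theorem,
$Y$ is dense.

If $x$ is free for $\Lambda_1$, then $e_x\ddual{\A_2}e_x=\bbC e_x$, by
Lemma~\ref{bracket}(3). Applying $\eps_x$ determines the scalar, and gives the
first of the relations
\begin{equation}\label{epe}
e_xp_xe_x=e_x,\qquad q_xp_xq_x=q_x.
\end{equation}
The second holds, for the same reason, when $x$ is free for $\Lambda_2$. These
relations and the next lemma are adapted from the proof of
\cite[Theorem~7.7]{DP}.

\begin{lemma}\label{generic}
Let $t\in\Lambda_1$ have source $y\in Y$ and range $x$. Then $x\in Y$, and there
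is exactly one arrow $\gamma(t)\in\Lambda_2$ from $y$ to $x$. The formula
\[ [\tilde\gamma(\lambda)]=p_x\,\theta([\lambda])\,p_y \]
defines a linear map $\tilde\gamma:(L_1)_t\to(L_2)_{\gamma(t)}$ with
$K^{-3}|\lambda|\le|\tilde\gamma(\lambda)|\le K|\lambda|$. Both $\gamma$ and
$\tilde\gamma$ are multiplicative on arrows with source in $Y$, and
$\tilde\gamma(1_y)=1_y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{free}, $x$ is free for $\Lambda_1$. Since
$\theta([\lambda])=e_x\theta([\lambda])e_y$, equation~\eqref{epe} gives
\[ \theta([\lambda])=e_x\bigl(p_x\theta([\lambda])p_y\bigr)e_y. \]
Hence $K^{-3}|\lambda|\le\norm{p_x\theta([\lambda])p_y}\le K|\lambda|$. By
Lemma~\ref{bracket}(3), $\Lambda_2$ has an arrow from $y$ to $x$. It is unique
because $y$ is free, and $x\in Y$ by Lemma~\ref{free}. So $\tilde\gamma$ is
well defined and has the stated bounds.

If $\mu$ lies over an arrow from $x$ to $z$, then
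\[ [\tilde\gamma(\mu)][\tilde\gamma(\lambda)]
=p_z\theta([\mu])\,e_xp_xe_x\,\theta([\lambda])p_y
=p_z\theta([\mu\lambda])p_y, \]
which proves multiplicativity. Finally, $p_ye_yp_y=\eps_y(e_y)p_y=p_y$.
\end{proof}

The definition of $\tilde\gamma$ depends on the freeness of $y$. We now give a
description of it which makes sense at every point.

\begin{proposition}\label{islead}
Each $t_0\in\Lambda_1$ has an open neighborhood $U_0$, contained in a slice,
for which there is a monomial $v\in\A_1$ with the following properties. We have
$|v|=1$ on $U_0$, and whenever $t\in U_0$ has source $y\in Y$, the element
$\tilde\gamma(v(t))$ is the leading term of $\theta(v)$ at $y$, with witnesses
of norm at most $K^4$.
\end{proposition}

\begin{proof}
There is a slice $U$ containing $t_0$ such that
\begin{equation}\label{small}
t,t'\in U\ \text{ and }\ t=t'w\quad\Longrightarrow\quad w\in X.
\end{equation}
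If not, there would be $t_n,t_n'\to t_0$ with $t_n=t_n'w_n$ and $w_n\notin X$.
Then $w_n$ would converge to some $w$ with $t_0=t_0w$. By cancellation $w\in X$,
which is impossible because $X$ is open. Choose $v$ supported in $U$ with
$|v|=1$ on an open neighborhood $U_0$ of $t_0$, and put $b=\theta(v)$.

Let $t\in U_0$ have source $y\in Y$ and range $x$. Write $\pi$ for the
representation $\pi_y$ of $\ddual{\A_2}$, and regard
$\lambda=\tilde\gamma(v(t))$ as a vector in its Hilbert space. Define
\[ \xi=\pi(e_y)1_y,\qquad \eta=|\lambda|^{-2}\pi(e_x)^*\lambda,\qquad
\zeta=\pi(b)\xi. \]
Then $\norm\xi\le K$, $\norm\eta\le K^4$, and $\xi(y)=\eps_y(e_y)=1$. By
\eqref{matrix}, $\eta$ is supported on $\{u:u\le\gamma(t)\}$.

Since $be_y=\theta([v(t)])$, we have $\pi(e_x)\zeta=\zeta$ and
$\pi(p_x)\zeta=\lambda$. Therefore
\[ \zeta=\pi(e_xp_xe_x)\zeta=\pi(e_x)\lambda. \]
So $\zeta$ is supported on $\{u:u\ge\gamma(t)\}$, and its value at $\gamma(t)$ is
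$\lambda$. Moreover,
\[ \ip{\xi,\pi(b)^*\eta}=\ip{\zeta,\eta}=|\lambda|^{-2}\ip{\zeta,\lambda}=1. \]
To conclude that $\pi(b)^*\eta=1_y$, it remains to show that this vector
vanishes at each $u\in(\Lambda_2)_y$ other than $y$.

Fix such a $u$, and put $z=r(u)$. As $y$ is free, $z\ne y$. It suffices to prove
that $e_xbp_z=0$. By Lemma~\ref{generic} applied to $\theta^{-1}$, we have
$z\in Y$, and there is an arrow $u_1\in\Lambda_1$ from $y$ to $z$.

Suppose that $p_xv[\mu]\ne0$, where $\mu$ lies over an arrow $w\in\Lambda_1$
with source $z$. By Lemma~\ref{bracket}, there is $t'\in U$ such that $t'w$ has
range $x$. Then $t'wu_1$ and $t$ both go from $y$ to $x$, and so they are equal.
By \eqref{small}, $wu_1\in X$. Hence $u_1\in X$ and $z=y$, a contradiction.
It follows, by Lemma~\ref{bracket}(1) and weak-$*$ density, that
$p_xv\ddual{\A_1}p_z=0$. Using \eqref{epe},
\[ \theta^{-1}(e_xbp_z)=p_xvq_z=(p_xvq_zp_z)q_z=0, \]
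as required.
\end{proof}

\begin{theorem}\label{main}
Under the standing assumptions, there is an isomorphism of topological
categories $\gamma:\Lambda_1\to\Lambda_2$ which extends the homeomorphism of
Proposition~\ref{spaces}. It is covered by a multiplicative, fiberwise unitary
homeomorphism of $L_1$ onto $L_2$.
\end{theorem}

\begin{proof}
Take $U_0$ and $v$ as in Proposition~\ref{islead}. Since $Y$ is dense,
Theorem~\ref{cont} shows that $\theta(v)$ has a leading term $\lambda(y)$ at
every $y\in s(U_0)$, with witnesses of norm at most $K^4$. A second application
of that theorem shows that $y\mapsto\lambda(y)$ is continuous. Thus
\[ \alpha\,v(t)\longmapsto\alpha\,\lambda(s(t))\qquad(\alpha\in\bbC,\ t\in U_0) \]
is a continuous extension of $\tilde\gamma$ to $L_1|_{U_0}$. Arrows with source
in $Y$ are dense in $\Lambda_1$, so these extensions agree on overlaps. We obtain
a continuous map $\tilde\gamma:L_1\to L_2$, linear and nonzero on each fiber,
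which covers a continuous map $\gamma:\Lambda_1\to\Lambda_2$. By continuity,
$\gamma$ fixes the units and preserves ranges and sources.

Let $(t,u)$ be a composable pair. Choose $y_n\in Y$ converging to $s(u)$, then
$u_n\to u$ with source $y_n$, and then $t_n\to t$ with source $r(u_n)$. Passing to
the limit in Lemma~\ref{generic} shows that $\gamma$ and $\tilde\gamma$ are
multiplicative everywhere.

The same construction for $\theta^{-1}$ gives a continuous map
$\Lambda_2\to\Lambda_1$. It is inverse to $\gamma$ on the arrows with source in
$Y$, since these are determined by their ranges and sources. Hence it is
inverse to $\gamma$ everywhere.

Finally, let $c(t)$ be the norm of $\tilde\gamma$ on the fiber over $t$. This
function is positive, continuous and multiplicative. Dividing $\tilde\gamma$ by
$c$ gives a continuous, multiplicative, fiberwise unitary map which covers a
homeomorphism, and so is itself a homeomorphism.
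\end{proof}

\section{Isomorphisms of Semicrossed Products}\label{S:semi}

We now return to Example~\ref{exsemi}. For topologically free group actions,
the following relation is continuous orbit equivalence in the sense
of~\cite{Li}.

\begin{defn}
Actions of $P_1$ on $X_1$ and of $P_2$ on $X_2$ are \emph{locally orbit
equivalent} if there is a homeomorphism $h:X_1\to X_2$ with the following
property. For each $g\in P_1$ and $y\in X_1$ there is $k\in P_2$ such that
$h(gx)=kh(x)$ for all $x$ near $y$, and the corresponding statement holds for
$h^{-1}$.
\end{defn}

We first remove the assumption of boundedness. As in~\cite{DHK}, the tool is
the separating space. For a linear map $\theta$ between Banach spaces, let
$\fS$ be the set of limits of sequences $\theta(a_n)$ with $a_n\to0$. This is a
closed subspace, which is zero exactly when $\theta$ is continuous. The
stability lemma of Jewell and Sinclair~\cite{JS} states that if $R_n$ and $T_n$
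are bounded operators with $\theta T_n=R_n\theta$, then the spaces
$\overline{R_1\cdots R_n\fS}$ are eventually equal. If $\theta$ is an algebra
isomorphism, each $R_n$ may be any left or right multiplication.

\begin{proposition}\label{autosemi}
Every algebra isomorphism from a Banach algebra onto $C(X)\rtimes_rP$ is
bounded.
\end{proposition}

\begin{proof}
If $P=\{e\}$, this follows from the continuity of characters. Otherwise, fix
$k_0\ne e$. Left multiplication by $v_g$ is isometric, so the stability lemma
gives $v_g^n\fS=v_g^{n+1}\fS$ for some $n$. Hence $\fS=v_g\fS$ for all $g\in P$.

Suppose $c\in\fS$ and $c(k,x)\ne0$. Taking $g=kk_0$ shows that $k\in kk_0P$.
Then $k_0$ is invertible, which is false. So all coefficients of $c$ vanish,
and $c=0$ by \eqref{matrix}.
\end{proof}

\begin{theorem}\label{classify}
For $i=1,2$, let $P_i$ be an admissible monoid acting topologically freely on a
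compact metrizable space $X_i$, and put $\A_i=C(X_i)\rtimes_rP_i$. The following
are equivalent.
\begin{enumerate}
\item $\A_1$ and $\A_2$ are isomorphic as algebras.
\item $\A_1$ and $\A_2$ are completely isometrically isomorphic.
\item $P_1\times X_1$ and $P_2\times X_2$ are isomorphic topological categories.
\item The actions are locally orbit equivalent.
\end{enumerate}
If $X_1$ is connected, they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{4}
\item There are an isomorphism $\beta:P_1\to P_2$ and a homeomorphism
$h:X_1\to X_2$ with $h(gx)=\beta(g)h(x)$ for all $g$ and $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{autosemi} and~\ref{semitame} and Theorem~\ref{main} show that
(1) implies (3). An isomorphism of categories identifies the convolution
algebras and their representations $\pi_y$, so (3) implies (2). Plainly (2)
implies (1).

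An isomorphism as in (3) has the form $(g,y)\mapsto(\beta(g,y),h(y))$, where
$\beta$ is locally constant and $h(gy)=\beta(g,y)h(y)$. This gives (4). If $X_1$
is connected, $\beta$ does not depend on $y$, which gives (5). Also, (5)
implies (4).

Assume (4). By topological freeness, two elements of $P_i$ which agree on a
nonempty open set are equal. So for each $(g,y)$ there is a unique
$\beta(g,y)\in P_2$ with $h\circ g=\beta(g,y)\circ h$ near $y$. Uniqueness shows
that $\beta$ is locally constant, that $\beta(e,y)=e$, and that
$\beta(gk,y)=\beta(g,ky)\beta(k,y)$. It also shows that the continuous functor
$(g,y)\mapsto(\beta(g,y),h(y))$ is inverse to the one obtained from $h^{-1}$.
Thus (3) holds.
\end{proof}

\begin{remark}
Theorem~\ref{main} is not confined to the reduced norm. Suppose that the $P_i$
satisfy Definition~\ref{admissible}(a). The universal semicrossed products for
contractive covariant representations and for isometric covariant
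representations are then tame, by Proposition~\ref{graded}. So for topologically
free actions, a bounded isomorphism between any two of these algebras implies
(3) and (4), even if the completions are of different kinds.
\end{remark}

\begin{example}
Let $\bbZ^2$ act faithfully on $\bbT^3$ by group automorphisms. The action is
topologically free, although it has a fixed point and a dense set of finite
orbits. For irrational $\alpha$, the monoid
$P_\alpha=\{(m,n):m+\alpha n\ge0\}$ has no irreducible elements. By
Theorem~\ref{classify}, the algebra $C(\bbT^3)\rtimes_rP_\alpha$ determines the
ordered group $(\bbZ^2,P_\alpha)$ and its action, up to conjugacy.
\end{example}

When there are enough irreducible elements, freeness can be dropped. An
\emph{atom} of $P$ is an element other than $e$ which is not a product of two
elements other than $e$. For finitely generated free monoids and the reduced
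norm, the next theorem is the piecewise conjugacy theorem of Davidson and
Katsoulis~\cite{DK2}. The last step of the proof, which extracts a permutation
from an invertible matrix, follows theirs.

\begin{theorem}\label{atoms}
For $i=1,2$, let $P_i$ be an admissible monoid which is generated by its atoms,
acting in any way on a compact metrizable space $X_i$. If the reduced
semicrossed products are isomorphic as algebras, then the actions are locally
orbit equivalent, through a homeomorphism $h$.

If both monoids have finitely many atoms, then for each $y\in X_1$ there is a
bijection $\beta$ between the sets of atoms such that
$h\circ g=\beta(g)\circ h$ near $y$ for every atom $g$.
\end{theorem}

\begin{proof}
Let $\theta:\A_1\to\A_2$ be the isomorphism. It is bounded, and we identify both
spaces with $X$ by Proposition~\ref{spaces}. Then $F=E_1\circ\theta^{-1}$ is a
homomorphism of $\A_2$ onto $\D=C(X)$ which fixes $\D$. Let $J=\ker F$. For an
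atom $k\in P_2$, put $w_k=v_k-F(v_k)\in J$. Applying $F$ to the covariance
relation and subtracting, we find that
\[ fw_k=w_k(f\circ k)\qquad(f\in\D). \]
It follows that $\D+\spn\{w_kf\}+J^2$ is an algebra, where $J^2$ is the span of
products of two elements of $J$. It contains $\D$ and each $v_k$, so it is dense
in $\A_2$. Applying $\id-F$ shows that $\spn\{w_kf\}+J^2$ is dense in $J$.

For an atom $g\in P_1$ and $c\in\A_2$, define $d_g(c)\in C(X)$ by
$d_g(c)(x)=\theta^{-1}(c)(g,x)$. Because $g$ is an atom,
\[ d_g(cc')=(F(c)\circ g)\,d_g(c')+d_g(c)F(c'). \]
Hence $d_g$ vanishes on $J^2$, $d_g(w_kf)=d_g(w_k)f$, and
\[ (f\circ g)\,d_g(w_k)=d_g(w_k)\,(f\circ k)\qquad(f\in\D). \]
So the maps $g$ and $k$ agree on the open set where $d_g(w_k)\ne0$.

Fix $y$. The functionals $c\mapsto d_g(c)(y)$ are linearly independent on $J$,
as one sees by evaluating them at the elements $\theta(v_g)$. By the density
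established above, the rows of the matrix $\bigl[d_g(w_k)(y)\bigr]_{g,k}$ are
linearly independent. In particular, no row is zero, so each atom of $P_1$
agrees near $y$ with an atom of $P_2$. By composition, and by symmetry, the
actions are locally orbit equivalent.

If there are finitely many atoms, then $P_1$ has no more atoms than $P_2$, and
by symmetry the numbers are equal. The matrix is then invertible, and a
nonzero term in the expansion of its determinant gives $\beta$.
\end{proof}

\section{Triangular Subalgebras of Cartan Pairs}\label{S:cartan}

\begin{context}{Standing Assumptions for Section~\ref{S:cartan}}
For $i=1,2$, $(\C_i,\D_i)$ is a separable unital Cartan pair with groupoid $G_i$
and line bundle $L_i$, and $\A_i\subseteq\C_i$ is a regular triangular subalgebra
whose support $\Lambda_i$ is closed. The isotropy groups of $G_i$ are amenable.
\end{context}

The last assumption holds when $\C_i$ is nuclear, for then $G_i$ is
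amenable~\cite{Tak}. It also holds for every $C^*$-diagonal, where the isotropy
is trivial.

\begin{theorem}\label{cartan}
Every algebra isomorphism $\theta:\A_1\to\A_2$ is bounded, and induces an
isomorphism of topological categories $\Lambda_1\to\Lambda_2$ which is covered by
an isomorphism of the twists $L_i|_{\Lambda_i}$.
\end{theorem}

\begin{proof}
Points with trivial isotropy are free, so each $\Lambda_i$ is topologically
free. By Proposition~\ref{cartantame} and Theorem~\ref{main}, we need only show
that the separating space $\fS$ of $\theta$ is zero.

Let $W$ be the open set of arrows at which some element of $\fS$ has a nonzero
coefficient. Suppose that $s(W)$ is infinite. Then it contains pairwise disjoint
nonempty open sets $V_n$. Choose $y_n\in V_n$, and choose $f_n\in\D_2$ which
vanishes at $y_n$ and equals $1$ off $V_n$. Every element of
$\overline{\fS f_1\cdots f_n}$ vanishes on the arrows with source $y_n$, while
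some element of $\fS f_1\cdots f_{n-1}$ does not. This contradicts the stability
lemma. So $s(W)$ is finite, and the same argument on the left shows that $r(W)$
is finite. Being open, both sets consist of isolated points.

Suppose $t\in W$, with source $y$ and range $x$. Then $p_x,p_y\in\D_2$. Since
$y$ is isolated, it is free, and so $p_x\A_2p_y$ is one-dimensional. The map
\[ a\longmapsto p_x\theta(a)p_y
=\theta\bigl(\theta^{-1}(p_x)\,a\,\theta^{-1}(p_y)\bigr) \]
is therefore continuous. Hence $p_x\fS p_y=0$, contrary to $t\in W$. Thus $W$ is
empty. Coefficients separate the points of $\C_2$, so $\fS=0$.
\end{proof}

For Dirichlet algebras, the isomorphism of supports extends to the groupoids,
as in \cite[Theorem~6.11]{DP}.

\begin{corollary}\label{dirichlet}
If $\A_1$ and $\A_2$ are Dirichlet, the following are equivalent.
\begin{enumerate}
\item $\A_1$ and $\A_2$ are isomorphic as algebras.
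\item There is a $*$-isomorphism of $\C_1$ onto $\C_2$ which carries $\D_1$ onto
$\D_2$ and $\A_1$ onto $\A_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). Let $\Sigma_i$ be the groupoid of unit vectors in $L_i$, and let
$\Sigma_i^+$ be the part over $\Lambda_i$. Theorem~\ref{cartan} gives a
$\bbT$-equivariant isomorphism $\psi:\Sigma_1^+\to\Sigma_2^+$. The open sets
$\Sigma_i^+$ and $(\Sigma_i^+)^{-1}$ cover $\Sigma_i$ and meet in
$X_i\times\bbT$. So the formula $\psi(\sigma^{-1})=\psi(\sigma)^{-1}$ extends
$\psi$ to a $\bbT$-equivariant homeomorphism of $\Sigma_1$ onto $\Sigma_2$.

Suppose that $\sigma_1\sigma_2\sigma_3$ is a unit. After inverting this relation
if necessary, and permuting it cyclically, we may assume that
$\sigma_1,\sigma_2\in\Sigma_1^+$. Then
$\psi(\sigma_3)=(\psi(\sigma_1)\psi(\sigma_2))^{-1}$. Hence $\psi$ is
multiplicative. This isomorphism of twists induces the $*$-isomorphism required
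in (2). The converse is clear.
\end{proof}

\begin{remark}
When the isotropy is trivial, Corollary~\ref{dirichlet} answers
\cite[Question~9.1]{DP} affirmatively for separable regular Dirichlet algebras.
These include the strongly maximal triangular AF algebras, for which the
invariance of the spectrum is a case of Power's
problem~\cite[Problem~7.8]{PowB}; see also~\cite{DPP} and its erratum.
\end{remark}

The closedness of the support enters through Definition~\ref{cat}(3). Without
it, the witnesses obtained along two sequences converging to a point with
isotropy may be triangular with respect to different orders, and the proof of
Lemma~\ref{unique} no longer compares them.

\begin{question}
Does Theorem~\ref{cartan} hold for regular triangular subalgebras with arbitrary
open support when the isotropy is nontrivial? Does an isomorphism of reduced
semicrossed products imply local orbit equivalence for all actions of
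admissible monoids?
\end{question}

\end{document}
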